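# A short proof of the heavy-traffic phase transition for matching queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Varma and Maguluri proved that the scaled stationary imbalance of a controlled matching queue has three kinds of heavy-traffic limit: Laplace, Gibbs, and uniform or truncated exponential. They use a different transform argument in each regime. We derive all three limits from one elementary lemma, which identifies the limiting density at $t$ with the mean restoring drift contributed by the states above $t$. The proof also removes their smoothness, growth and jump-probability assumptions.

## 1. Introduction

### Previous work

The phase transition is the main result of Varma and Maguluri [1, Theorems 1–3]. Their proof extends the transform method of [4] in three different ways.

- In the hybrid regime, an implicit equation for the characteristic function is solved by Fourier inversion of tempered distributions.
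- In the delay-driven regime, two piecewise complex exponential test functions give a one-sided limit and a symmetry relation.
- In the cost-driven regime, truncated real and complex exponentials are combined with estimates for jumps across the thresholds. Zero and nonzero residual drift are treated separately.

These arguments occupy four sections and six appendices, with more than twenty lemmas and claims. Relaxing the smoothness assumption of the hybrid theorem is left in [1] as future work. The 2026 tutorial [2] treats the matching queue with bounded controls, again by Fourier inversion. I know of no other proof of the three theorems.

For a different model, a continuous-time single-server queue with discontinuous rates, Kobayashi, Miyazawa and Sakuma [3] identify the limit under the assumption that subsequential limits have densities. They verify that assumption for step-function rates.

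### What is new

We give one proof of all three theorems at full strength, under weaker hypotheses. It is contained in Sections 3 and 4 and uses one Taylor expansion, one quadratic Lyapunov function and one first-order linear differential equation. No result of [1] is used.

The main observation is that a bound on the mean absolute scaled drift forces every limit law to have a density. The difficult points are the origin in the Laplace regime and the two thresholds in the uniform regime. Once there is a density, these points carry no mass and need no analysis.

The ingredients have classical sources. Taylor expansion of the stationarity relation is standard in Stein's method [6, 7, 8]. The function $p_n$ below is the zero-bias density of Goldstein and Reinert [5], with the drift in place of the identity function. For diffusions the analogous tool is Tanaka's formula; see [9]. The quadratic Lyapunov function also appears in [1], as does a related bound on single-state probabilities by the mean absolute drift.

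## 2. The theorem

For each $n$, consider an irreducible Markov chain on $\mathbb Z$ that moves from $z$ to $z+\xi$, where $\xi=A^c-A^s$. Given $z$, the numbers $A^c,A^s\in\mathbb Z_+$ of arriving customers and servers are independent. Their third moments are at most $M$, and their means are

$$
\lambda_n(z)=\operatorname{clip}\big(\lambda_n^*+\epsilon_n\phi^c(z/\tau_n)\big),\qquad
\mu_n(z)=\operatorname{clip}\big(\mu^*+\epsilon_n\phi^s(z/\tau_n)\big). \tag{1}
$$

Here $\epsilon_n,\tau_n>0$ and $\phi^c,\phi^s:\mathbb R\to\mathbb R$ are Borel. The two clips are the projections onto compact intervals $[\lambda_{\min},\lambda_{\max}]$ and $[\mu_{\min},\mu_{\max}]$, each containing $\mu^*$ in its interior. The variances are $\sigma^c(\lambda_n(z))$ and $\sigma^s(\mu_n(z))$, where $\sigma^c,\sigma^s$ are continuous. Put

$$
g=\phi^s-\phi^c,\qquad \sigma=\sigma^c(\mu^*)+\sigma^s(\mu^*).
$$

Heavy traffic means that $\epsilon_n\to0$ or $\tau_n\to\infty$, and that $l_n:=\epsilon_n\tau_n\to l\in[0,\infty]$. Thus $\epsilon_n\to0$ if $l<\infty$, and $\tau_n\to\infty$ if $l=\infty$.

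We assume the negative drift condition of [1]: for some $\delta,K,B>0$,

$$
\begin{aligned}
&g>\delta,\quad \phi^c\le B,\quad \phi^s\ge -B &&\text{on }(K,\infty),\\
&g<-\delta,\quad \phi^c\ge -B,\quad \phi^s\le B &&\text{on }(-\infty,-K).
\end{aligned}\tag{D}
$$

**Theorem.** *Assume (D) and $\sigma>0$. In each of the following cases the chain is positive recurrent for large $n$, and its stationary state $Z_n$ has the stated limit in distribution.*

**(i) Delay-driven regime.** *Let $l=0$ and $\lambda_n^*=\mu^*$. Suppose $\phi^c,\phi^s$ are locally bounded and have finite limits at $\pm\infty$. Then $\epsilon_nZ_n$ converges to the asymmetric Laplace law with density proportional to*

$$
e^{-2g(+\infty)x/\sigma}\,\mathbf 1_{\{x\ge0\}}+e^{-2g(-\infty)x/\sigma}\,\mathbf 1_{\{x<0\}}.
$$

**(ii) Hybrid regime.** *Let $0<l<\infty$ and $\lambda_n^*=\mu^*$. Suppose $\phi^c,\phi^s$ are locally bounded and $g$ is continuous at almost every point. Then $\epsilon_nZ_n$ and $Z_n/\tau_n$ converge to the Gibbs laws with densities proportional, respectively, to*

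$$
\exp\Big(-\frac2\sigma\int_0^x g(t/l)\,dt\Big)\qquad\text{and}\qquad \exp\Big(-\frac{2l}\sigma\int_0^x g(t)\,dt\Big).
$$

**(iii) Cost-driven regime.** *Let $l=\infty$ and $\lambda_n^*=\mu^*-d/\tau_n$, with $d\in\mathbb R$. Suppose $\phi^c$ is nonincreasing, $\phi^s$ is nondecreasing, and $\phi^c(0)=\phi^s(0)=0$. Let $\Phi=\{g=0\}$, a bounded interval containing $0$. If $\Phi=\{0\}$, then $Z_n/\tau_n$ converges to $0$. Otherwise it converges to the law with density proportional to*

$$
e^{-2dx/\sigma}\,\mathbf 1_\Phi(x),
$$

*which is uniform if $d=0$ and truncated exponential if $d\ne0$.*

**Comparison with [1].** Parts (i), (ii) and (iii) contain Theorems 2, 1 and 3 of [1], respectively. (That paper uses a real index, but it suffices to consider sequences.) The hypotheses differ in three ways.

1. The growth condition of [1], $|\phi^c(x)|,|\phi^s(x)|\le|x|^\beta$ with $0<\beta<2$, is replaced by local boundedness.
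2. In (ii), infinite differentiability is replaced by continuity almost everywhere.
3. In (i) and (iii), [1] assumes that upward and downward jumps each have probability at least $p_{\min}>0$ on a growing interval around $0$. We need only $\sigma>0$. This follows from their assumption, since $2p_{\min}\le\mathbb E[\xi^2\mid z=0]\to\sigma$. In (ii), their limit law is defined only when $\sigma>0$.

We use Prokhorov's theorem, Skorokhod's representation theorem [11], and the following standard criterion [10, Propositions 6.13 and 6.14].

**Foster's criterion.** *Let $P$ be the kernel of an irreducible chain on a countable set. Suppose $V,F\ge0$, the sublevel sets of $F$ are finite, and $PV-V\le b-F$ for a constant $b$. Then the chain is positive recurrent, and the stationary mean of $F$ is at most $b$.*

## 3. The density lemma

**Lemma.** *Let $s_n\to\infty$. Let $X_n,\xi_n$ be real random variables with $\mathbb E|X_n|<\infty$ and $\sup_n\mathbb E|\xi_n|^3<\infty$, such that $X_n+\xi_n/s_n$ has the same law as $X_n$. Let $u_n$ be Borel functions with*

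$$
u_n(X_n)=-s_n\,\mathbb E[\xi_n\mid X_n].
$$

*Suppose that $X_n\Rightarrow X$ and that*

- **(a)** *$\mathbb E[\xi_n^2\mid X_n]\to\sigma$ in $L^1$, for a constant $\sigma>0$;*
- **(b)** *$\sup_n\mathbb E|u_n(X_n)|<\infty$.*

*Then $X$ has a bounded density $p$ on $\mathbb R$.*

*Suppose also that $u$ is a locally bounded Borel function on an open interval $I$, and that*

- **(c)** *$\limsup_n\sup_J|u_n|<\infty$ for every compact $J\subset I$, and for almost every $x\in I$ we have $u_n(x_n)\to u(x)$ whenever $x_n\to x$.*

*Then for any $m\in I$ there is a constant $\kappa$ such that*

$$
p(x)=\kappa\exp\Big(-\frac2\sigma\int_m^x u(t)\,dt\Big)\quad\text{for almost every }x\in I.
$$

**Proof.** Define

$$
p_n(t)=\frac2\sigma\,\mathbb E\big[u_n(X_n)\mathbf 1_{\{X_n>t\}}\big].
$$

By (b), $|p_n|\le C_0$ for a constant $C_0$.

Let $\psi$ be continuously differentiable with compact support, and choose $f$ with $f'(x)=\int_{-\infty}^x\psi$. Then $f$ is Lipschitz, so $f(X_n)$ is integrable. Since $f'''$ is bounded, Taylor's formula gives

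$$
\begin{aligned}
0&=s_n^2\,\mathbb E\big[f(X_n+\xi_n/s_n)-f(X_n)\big]\\
&=-\mathbb E\big[u_n(X_n)f'(X_n)\big]+\tfrac12\,\mathbb E\big[\xi_n^2\,\psi(X_n)\big]+O(1/s_n).
\end{aligned}
$$

By Fubini's theorem, $\mathbb E[u_n(X_n)f'(X_n)]=\frac\sigma2\int\psi p_n$. By (a), $\mathbb E[\xi_n^2\psi(X_n)]\to\sigma\,\mathbb E\psi(X)$. Hence

$$
\int\psi(t)\,p_n(t)\,dt\longrightarrow\mathbb E\,\psi(X). \tag{2}
$$

In particular, $\mathbb E\psi(X)\le C_0\int\psi$ when $\psi\ge0$. Letting $\psi$ increase to the indicator of $(x,y)$ gives $\mathbb P(x<X<y)\le C_0(y-x)$. So $X$ has a density $p\le C_0$.

Now assume (c), and pass to a subsequence along which $p_n(m)\to\kappa$. For $t\in I$ with $t>m$,

$$
p_n(m)-p_n(t)=\frac2\sigma\,\mathbb E\big[u_n(X_n)\mathbf 1_{\{m<X_n\le t\}}\big]\longrightarrow\frac2\sigma\int_m^t u\,p .
$$

To justify the limit, realize $X_n\to X$ almost surely by Skorokhod's theorem. Since $X$ has a density, it almost surely avoids $m$, $t$ and the null set in (c), so bounded convergence applies. The case $t<m$ is the same.

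Thus $p_n$ converges pointwise and boundedly on $I$ to

$$
q(t)=\kappa-\frac2\sigma\int_m^t u\,p .
$$

By (2), $p=q$ almost everywhere on $I$. So $q$ is locally absolutely continuous, with $q'=-\frac2\sigma uq$ almost everywhere. Therefore $q(t)\exp\big(\frac2\sigma\int_m^t u\big)$ is constant on $I$, and equal to $\kappa$. ∎

## 4. Proof of the theorem

Throughout, $n$ is large and constants do not depend on $n$. Put $s_n=1/\epsilon_n$ if $l<\infty$ and $s_n=\tau_n$ if $l=\infty$, so that $s_n\to\infty$. Reading (1) for all real $z$, define

$$
u_n(x)=s_n\big(\mu_n(s_nx)-\lambda_n(s_nx)\big).
$$

We apply the lemma to $X_n=Z_n/s_n$, with $\xi_n$ the jump from $Z_n$.

### 4.1. Three preliminary facts

**Moments.** Since $A^c,A^s\in\mathbb Z_+$, we have $\xi^2\le|\xi|^3\le(A^c)^3+(A^s)^3$. So in every state the second and third absolute moments of the jump are at most $2M$.

In each regime we will find constants $m\in\mathbb R$ and $\gamma,C>0$ such that

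$$
(x-m)\,u_n(x)\ge\gamma|x-m|-C\qquad\text{for all }x. \tag{L}
$$

For $V(z)=\frac12(z-s_nm)^2$, expanding the square gives $PV-V\le M-(x-m)u_n(x)$ at $z=s_nx$. Given (L), apply Foster's criterion with $F=(x-m)u_n(x)+C$. It gives positive recurrence and

$$
\sup_n\mathbb E|X_n|<\infty,\qquad \sup_n\mathbb E\big|(X_n-m)\,u_n(X_n)\big|<\infty. \tag{3}
$$

The first bound makes $(X_n)$ tight, so it suffices to identify its subsequential limits. The second gives (b) whenever the $u_n$ are uniformly bounded in a fixed neighbourhood of $m$.

**Variance.** We have $\mathbb E[\xi_n^2\mid Z_n]=\sigma^c(\lambda_n)+\sigma^s(\mu_n)+(\lambda_n-\mu_n)^2$, with the rates evaluated at $Z_n$. This is a continuous function of two rates that lie in compact intervals. Hence (a) holds as soon as

$$
\lambda_n(Z_n)\to\mu^*\quad\text{and}\quad\mu_n(Z_n)\to\mu^*\quad\text{in probability}. \tag{4}
$$

**Clipping.** Choose $\Delta>0$ such that both clipping intervals contain $[\mu^*-2\Delta,\mu^*+2\Delta]$. For large $n$ we have $|\lambda_n^*-\mu^*|\le\Delta$. With $y=z/\tau_n$, it follows that

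$$
\mu_n(z)-\mu^*\ge\min\{\epsilon_n\phi^s(y),\Delta\},\qquad \lambda_n^*-\lambda_n(z)\ge\min\{-\epsilon_n\phi^c(y),\Delta\}.
$$

If $\phi^s(y)\ge-b$ and $\phi^c(y)\le b$ for some $b\ge0$, adding these gives

$$
\mu_n(z)-\lambda_n(z)\ge\mu^*-\lambda_n^*+\min\{\epsilon_ng(y),\ \Delta-\epsilon_nb\}. \tag{5}
$$

Symmetrically, if $\phi^s(y)\le b$ and $\phi^c(y)\ge-b$, the left side is at most $\mu^*-\lambda_n^*+\max\{\epsilon_ng(y),\,\epsilon_nb-\Delta\}$.

### 4.2. The case $l<\infty$: parts (i) and (ii)

Here $z=s_nx$ gives $z/\tau_n=x/l_n$. For $x$ in any fixed bounded set, $\phi^c(x/l_n)$ and $\phi^s(x/l_n)$ are bounded uniformly in $n$. In (i) this holds because the curves are bounded, and in (ii) because $l_n\to l>0$. On such a set both rates therefore tend uniformly to $\mu^*$, so eventually there is no clipping and

$$
u_n(x)=g(x/l_n).
$$

Thus (c) holds on $I=\mathbb R$ with $u(x)=g(x/l)$. When $l=0$, this means $g(+\infty)$ for $x\ge0$ and $g(-\infty)$ for $x<0$.

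Put $R=K(l+1)$. For $x>R$, condition (D) and (5) with $b=B$ give

$$
u_n(x)\ge\min\{\delta,\ \Delta/\epsilon_n-B\}=\delta .
$$

Symmetrically, $u_n(x)\le-\delta$ for $x<-R$. Since the $u_n$ are uniformly bounded on $[-R,R]$, (L) holds with $m=0$ and $\gamma=\delta$, and (b) follows from (3). Tightness and the locally uniform convergence of the rates give (4), and hence (a).

By the lemma, every subsequential limit of $X_n=\epsilon_nZ_n$ has density $\kappa\exp\big(-\frac2\sigma\int_0^xu\big)$ on $\mathbb R$. Total mass one determines $\kappa$. This proves (i) and the first limit in (ii). The second follows from $Z_n/\tau_n=X_n/l_n$.

### 4.3. The case $l=\infty$: part (iii)

Write $\overline\Phi=[m-r,m+r]$ and

$$
u_n(x)=d+\tau_n\big[\mu_n(\tau_nx)-\mu^*\big]+\tau_n\big[\lambda_n^*-\lambda_n(\tau_nx)\big]. \tag{6}
$$

The functions $\phi^s$ and $-\phi^c$ are nondecreasing and vanish at $0$. They never have opposite signs, so both vanish on $\Phi$. Likewise, the two brackets in (6) are nondecreasing, vanish on $\Phi$, and never have opposite signs. Hence $u_n$ is nondecreasing and equals $d$ on $\Phi$.

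For $x>m+r$ we have $g(x)>0$, and (5) with $b=0$ gives

$$
u_n(x)\ge d+\min\{l_ng(x),\ \tau_n\Delta\}\longrightarrow+\infty .
$$

Symmetrically, $u_n(x)\to-\infty$ for $x<m-r$. By monotonicity,

$$
\inf_{|x-m|\ge\rho}\ \operatorname{sgn}(x-m)\,u_n(x)\longrightarrow\infty\qquad\text{for every }\rho>r. \tag{7}
$$

Monotonicity also gives $(x-m)u_n(x)\ge d\,(x-m)$ for all $x$. Together with (7) at $\rho=r+1$, this proves (L) with $\gamma=1$ and $C=(|d|+1)(r+1)$.

By (3), (7) and Markov's inequality, $\mathbb P(|X_n-m|\ge\rho)\to0$ for every $\rho>r$. So every subsequential limit is supported on $\overline\Phi$. If $\Phi=\{0\}$, we are done.

Otherwise let $I=(m-r,m+r)$. Since $u_n=d$ on $I$, condition (c) holds with $u=d$, and (b) follows from (3). Each bracket in (6) has absolute value at most $|u_n(x)-d|/\tau_n$. At $x=X_n$ this tends to $0$ in $L^1$ by (b), which gives (4) and hence (a).

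By the lemma, every subsequential limit has a density on $\mathbb R$, so the endpoints of $I$ carry no mass. On $I$ the density is proportional to $e^{-2dx/\sigma}$. This proves (iii). ∎

## 5. Two consequences

**Discontinuous prices.** The two-price policy $\phi^c(x)=-\mathbf 1_{\{x>1\}}$, $\phi^s(x)=-\mathbf 1_{\{x<-1\}}$ is the motivating example of [1]. It is not smooth, and in the hybrid regime [1] treats it only for Bernoulli arrivals. Part (ii) covers general arrivals and gives the limiting density of $\epsilon_nZ_n$ as a multiple of $\exp\big(-2(|x|-l)^+/\sigma\big)$.

Some regularity of $g$ is necessary in (ii). If the $\tau_n$ are integers, the chains depend only on the values of the curves at rational points, while the Gibbs formula does not depend on those values.

**Reflection.** The same proof gives the phase transition for the single-server queue; compare [1, Theorem 4].

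**Corollary.** *Keep the hypotheses of the theorem, but let the chain move from $z$ to $(z+\xi)^+$ and be irreducible on $\mathbb Z_+$. Assume $|\xi|\le A$ for a constant $A$, and in case (iii) assume $\sup\Phi>0$. Then the conclusions hold with each limit law conditioned on $[0,\infty)$.*

**Proof.** In cases (i) and (ii), take $I=(0,\infty)$ and use $m=0$ in (L). In case (iii), take $I=(0,\sup\Phi)$ and let $m$ be its midpoint. The estimates for $u_n$ in Section 4 hold for $x\ge0$. Since $m\ge0$, replacing $z+\xi$ by $(z+\xi)^+$ cannot increase $V$. So Section 4 again gives positive recurrence, (3), concentration of the limits on $\overline I$, and (a)–(c) for $\xi_n$ and $u_n$.

The actual jump is $\xi_n+U_n$, where $U_n=(Z_n+\xi_n)^-\in[0,A]$. Stationarity gives $s_n\mathbb EU_n=\mathbb Eu_n(X_n)=O(1)$, so (b) holds for the actual jump. Condition (a) holds because $|(\xi_n+U_n)^2-\xi_n^2|\le3AU_n$. Condition (c) holds because $U_n=0$ when $X_n\ge A/s_n$. Now apply the lemma on $I$. ∎
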